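\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{How Close to the Speed of Light Can Torsion Take a Neutrino?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine how fast a massive neutrino can travel when it is minimally coupled to inhomogeneous torsion. It has been suggested that torsion lets neutrinos tunnel through the light cone, and the known answer is the causal bound $v\le1$. Here that bound is replaced by optimal ones. In static torsion of strength at most $B$, a neutrino of mass $m$ and mean energy $E$ has mean speed at most $\sqrt{1-(m-B)_+^2/E^2}$, and this cannot be improved. Wave packets moving exactly at the speed of light are possible if and only if $B>m$. They are never possible when the torsion is confined to matter of bounded cross-section, however strong it is. In that case the least fractional lag behind light is $\exp(-2\kappa B+O(\log B))$, even if the torsion depends on time, where $\kappa$ is an explicit length fixed by the cross-section.
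\end{abstract}

\section{Introduction}

In 2011 the OPERA collaboration announced that its muon neutrinos exceeded the speed of light by a fraction $\delta v\sim2.5\times10^{-5}$. The excess was later traced to faults in the timing system, and the corrected result is compatible with zero \cite{Opera}. Among the explanations offered in the meantime was that of Altaie \cite{Altaie}. He proposed that the torsion inside matter carries a massive neutrino through the light cone, while photons stay on null geodesics. Since the torsion vanishes in vacuum, the neutrinos of SN1987a would not be affected.

The proposal was qualitative, and for minimal coupling it is excluded by the causality of the Dirac equation. Causality, however, gives only the bound $v\le1$, which involves neither the mass nor the torsion. It does not say how much speed torsion can add, whether the light cone can be reached, or whether it matters that the torsion is confined to matter.

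In this paper I answer these three questions. Theorem \ref{t1} gives the exact speed limit in static torsion. Theorem \ref{t2} gives the threshold for reaching the light cone. Theorem \ref{t3}, the main result, shows that confined torsion never takes the neutrino to the cone, and finds the exact exponential rate at which the cone can be approached. I use units with $\hbar=c=1$.

\section{Torsion, Spin and Causality}

Torsion was introduced into gravity by Cartan \cite{Cartan} and was tied to the spin of matter by Kibble \cite{Kib} and Sciama \cite{Sc}. In the resulting $U_4$ theory, reviewed in \cite{Hehl}, it is proportional to the spin density and so vanishes outside matter. The Maxwell field does not couple to it. The motion of Dirac particles in this geometry was obtained in the WKB approximation by Audretsch \cite{Aud}. I treat the torsion as a given field, so that the results do not depend on its field equation.

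\subsection{The Dirac equation with torsion}

A minimally coupled Dirac field feels only the totally antisymmetric part of the torsion \cite{Hehl}. After absorbing a numerical factor, this part is an axial vector with components $(b_0,\bb)$ in an orthonormal frame, and
\[
\left(i\gamma^\mu\nabla_\mu-b_\mu\gamma^\mu\gamma_5-m\right)\Psi=0,\qquad m>0,
\]
where $\nabla$ is the Levi-Civita connection. The coupling is the same for all flavours, so each mass eigenstate can be treated separately.

Write a static metric as $ds^2=N^2(dt^2-h_{ij}dx^idx^j)$. Distance in the optical metric $h$ is the travel time of light. The spinor $\psi=N^{3/2}\Psi$ obeys $i\partial_t\psi=H\psi$ with
\begin{equation}\label{H}
H=-i\alpha^j\nabla_j+N\left(m\beta+b_0\gamma_5+\bb\cdot\boldsymbol{\Sigma}\right),
\end{equation}
where the first term is the massless Dirac operator of $h$. I use the representation
\[
\alpha_j=\begin{pmatrix}\sigma_j&0\\0&-\sigma_j\end{pmatrix},\quad
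\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\gamma_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\Sigma_j=\gamma_5\alpha_j .
\]
Throughout, $h$ is complete and $N$, $Nb_0$, $N\bb$ are bounded. Then $H$ is self-adjoint on the domain of its first term \cite{Cher}.

The \emph{mean speed} of a normalized state is
\[
v=\int|\psi^\dagger\boldsymbol{\alpha}\psi|\;d\mathrm{vol}_h .
\]
Since $d\langle f\rangle/dt=\langle\boldsymbol{\alpha}\cdot\nabla f\rangle$, it bounds the rate of change of $\langle f\rangle$ whenever $|\nabla f|\le1$. In particular it bounds the growth of the mean optical distance from the source.

\subsection{The causal consideration}

Torsion enters (\ref{H}) without derivatives, so the characteristics are null \cite{Hehl}. The current is conserved and causal, and hence $v\le1$. The same facts exclude faster-than-light transport by tunnelling \cite{GD}. The remark of Penrose \cite{Pen} invoked in \cite{Altaie} does not conflict with this. The surface that can be crossed there is swept out by the null autoparallels of the connection with torsion, and it lies within the metric cone. Derivative couplings to torsion can change the characteristics \cite{Fab,Netz}, and I do not consider them.

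More is known when $b_\mu$ is constant. Its dispersion relation and group velocity are studied in \cite{KL,AC}, and in connection with OPERA in \cite{AEM}. A constant spatial torsion shifts the mass to $m\pm|\bb|$ for suitable momenta; see for instance \cite{Serao}. For $|\bb|>m$ the gap closes, as in a Weyl semimetal \cite{AMV}. For general inhomogeneous torsion I know of no earlier speed bound beyond $v\le1$.

\section{Propagation of Massive Neutrinos in $U_4$}

\subsection{The speed limit in static torsion}

\begin{theorem}\label{t1}
Let the metric and the torsion be static, and suppose that $\mu_0=\inf N(m-|\bb|)>0$. Then every normalized positive-energy state in the domain of $H$, with mean energy $E$, satisfies at all times
\begin{equation}\label{limit}
v\le\sqrt{1-\mu_0^2/E^2}.
\end{equation}
In Minkowski space, let $E>(m-B)_+=\max(m-B,0)$. The supremum of $v$ over all static torsion fields with $|\bb|\le B$, and all positive-energy states of mean energy at most $E$, is exactly
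\[
\sqrt{1-(m-B)_+^2/E^2}.
\]
\end{theorem}

The component $b_0$ does not appear, nor do any derivatives of the torsion. The first step of the proof is a gap estimate of the kind used for superconductors in a Zeeman field \cite{Poy}.

\begin{proof}
The matrix $\beta$ anticommutes with the first term of (\ref{H}) and with $\gamma_5$, and it commutes with $\boldsymbol{\Sigma}$. Therefore
\[
\re\langle\beta\psi,H\psi\rangle=\langle\psi,N(m+\beta\,\bb\cdot\boldsymbol{\Sigma})\psi\rangle\ge\mu_0\|\psi\|^2 ,
\]
and $H$ has no spectrum in $(-\mu_0,\mu_0)$. For $\psi$ of positive energy put $\psi_s=e^{-sH}\psi$. Then $\frac{d}{ds}\langle\psi_s,\beta\psi_s\rangle\le-2\mu_0\|\psi_s\|^2$. Integration over $s>0$ and Jensen's inequality give
\[
\langle\beta\rangle\ge2\mu_0\int_0^\infty\|\psi_s\|^2ds=\mu_0\langle H^{-1}\rangle\ge\mu_0/E .
\]
For any unit vector $\mathbf n$ and any angle $\theta$, the matrix $\cos\theta\,\mathbf n\cdot\boldsymbol{\alpha}+\sin\theta\,\beta$ has square one. Hence at every point
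\[
\cos\theta\,|\psi^\dagger\boldsymbol{\alpha}\psi|+\sin\theta\,\psi^\dagger\beta\psi\le\psi^\dagger\psi .
\]
Integrating and optimizing over $\theta$ gives $v^2+\langle\beta\rangle^2\le1$. The evolution preserves $E$ and the positive-energy subspace, so (\ref{limit}) holds at all times.

For optimality let $B<m$, $b_0=0$ and $\bb=(B,0,0)$. At momentum $(0,0,p)$,
\[
H=\alpha_3p+\beta(m+B\,\beta\Sigma_1),
\]
and $\beta\Sigma_1$ commutes with $\alpha_3$ and $\beta$. The sector $\beta\Sigma_1=-1$ contains an eigenvector of energy $E_p=\sqrt{p^2+(m-B)^2}$ with $\langle\alpha_3\rangle=p/E_p$. Because of the gap, the positive-energy projection is continuous in the momentum. Narrow positive-energy packets therefore have energy and velocity arbitrarily near these values, and I let $E_p\uparrow E$. For $B\ge m$, use constant fields whose strength increases to $m$.
\end{proof}

\subsection{Reaching the light cone}

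From now on the metric is flat. Solutions are taken to be $C^1$ in time with values in $L^2$, and continuous in time with values in $H^1$. Let the beam run along $x_3$, and split $\psi=\psi_++\psi_-$ with $\alpha_3\psi_\pm=\pm\psi_\pm$. For a normalized state,
\begin{equation}\label{deficit}
1-\langle\alpha_3\rangle=2\|\psi_-\|^2 .
\end{equation}
I call a nonzero solution \emph{luminal} if $\psi_-=0$ during some interval of time.

Write $H=\alpha_3p_3+W+D$, where $p_j=-i\partial_j$ and
\[
W=b_0\gamma_5+b_3\Sigma_3,\qquad D=\alpha_1p_1+\alpha_2p_2+m\beta+b_1\Sigma_1+b_2\Sigma_2 .
\]
The operator $W$ commutes with $\alpha_3$, and $D$ anticommutes with it. With $Y=\partial_t-\partial_3$, the minus component of the Dirac equation is
\begin{equation}\label{minus}
D\psi_+=iY\psi_--W\psi_- .
\end{equation}
A luminal solution therefore has $D\psi_+=0$ in almost every transverse plane.

Put $\zeta=x_1+ix_2$, $2\db=\partial_1+i\partial_2$ and $a=b_2-ib_1$. Define the real-linear operator
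\[
L_au=2\db u-au-m\bar u .
\]
If $\psi_+=(u_1,0,0,i\bar u_2)$, direct substitution gives $D\psi_+=(0,-if_1,-\bar f_2,0)$ with
\[
f_1=(2\db-a)u_1-m\bar u_2,\qquad f_2=(2\db-a)u_2-m\bar u_1 .
\]
Setting $u_{1,2}=(U\pm iV)/\sqrt2$ gives $f_{1,2}=(L_aU\pm iL_aV)/\sqrt2$. So the restriction $D_+$ of $D$ to the plus components satisfies
\begin{equation}\label{reduce}
D_+\cong L_a\oplus L_a ,
\end{equation}
through real-linear isometries that do not depend on the torsion. This is the splitting into two Majorana fields, and it is possible because the coupling is purely axial. Since $2\re\int u\,\db u=\re\int\db(u^2)=0$, we also have
\begin{equation}\label{free}
\|L_0u\|^2=\|\nabla u\|^2+m^2\|u\|^2 .
\end{equation}

\begin{theorem}\label{t2}
(a) If $|\bb|\le m$ everywhere, there is no luminal solution, however the torsion varies in space and time.

(b) For every $B>m$ there is a smooth static torsion with $b_0=0$ and $|\bb|\le B$ that carries normalized positive-energy packets rigidly at the speed of light.

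(c) Consider torsion with $|\bb|\le B$ that depends only on $x_1$ and vanishes outside a wall $0<x_1<d$. Some such field carries a luminal wave, independent of $x_2$ and square integrable across the wall, if and only if
\[
B>m\qquad\text{and}\qquad d\ge\frac{\arccos(-m/B)}{\sqrt{B^2-m^2}} .
\]
\end{theorem}

The modes in (b) and (c) are relatives of the massless modes on domain walls and $\pi$ junctions \cite{JRe,FK}. Massive solutions with null current in electromagnetic potentials are constructed in \cite{Tsi}.

\begin{proof}
(a) By (\ref{free}), $\|L_au\|\ge\|L_0u\|-m\|u\|>0$ for every nonzero $u\in H^1$. Now use (\ref{reduce}).

(b) Let $U=\exp\bigl(-(B-m)\sqrt{1+|\zeta|^2}\bigr)$, $a=2\db U/U-m$ and $b_0=b_3=0$. Then $|a|\le B$ and $L_aU=0$. Hence
\begin{equation}\label{packet}
\psi=(U,0,0,i\bar U)\,f(x_3-t)
\end{equation}
is a solution with $H\psi=p_3\psi$. It has positive energy if $f$ is a Schwartz function containing only positive momenta.

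(c) By (\ref{reduce}) and (\ref{packet}), such a wave exists exactly when $U'=aU+m\bar U$ has a nonzero square-integrable solution, the components $b_0,b_3$ being set to zero for the existence part. Such a solution has no zeros. It is real for $x_1<0$ and imaginary for $x_1>d$, and its phase obeys $\vartheta'=\im a-m\sin2\vartheta$.

Up to the symmetries $\vartheta\to\vartheta+\pi$ and $\vartheta\to-\vartheta$, the phase must rise from $0$ to $\pi/2$ inside the wall, subject to $\vartheta'\le B-m\sin2\vartheta$. If $B\le m$ it cannot pass $\pi/4$. If $B>m$ it needs at least the distance
\[
\int_0^{\pi/2}\frac{d\vartheta}{B-m\sin2\vartheta}=\frac{\arccos(-m/B)}{\sqrt{B^2-m^2}} .
\]
Taking $a=iB$ over this distance and $a=0$ elsewhere gives a solution.
\end{proof}

Part (b) shows that something of the proposal in \cite{Altaie} survives. The centre of energy of a light pulse moves along $x_3$ with a velocity equal to the energy-weighted mean of $k_3/|\mathbf k|$ over its wave vectors. For a pulse of finite energy this is strictly less than one. The massive neutrino (\ref{packet}) therefore gains steadily on the centre of every such pulse, although it never leaves the light cone.

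\subsection{Torsion confined to matter}

The torsion in Theorem \ref{t2}(b) and (c) extends to infinity across the beam. Suppose instead that it vanishes outside a tube $\Omega\times\mathbb R$, which may enclose any finite body. Here $\Omega$ is a measurable set of positive area in the disc $\Delta_R=\{|\zeta|<R\}$. Define the length
\begin{equation}\label{kappa}
\kappa=\sup_{\zeta,\xi\in\mathbb C}\frac1{2\pi}\int_\Omega\frac{|\zeta-\xi|}{|\zeta-\eta|\,|\xi-\eta|}\,d^2\eta .
\end{equation}
It satisfies $0<\kappa\le2R$, and $\kappa\ge R$ when $\Omega=\Delta_R$. I also need the constants
\begin{align*}
\cE&=13+mR\bigl[88+16\log(1+B/m)\bigr],& M&=(2R+1/m)\,e^{\cE},\\
A_1&=(1+BMe^{\kappa B})/m,& A_2&=M^2e^{\kappa B}.
\end{align*}
For fixed $m$ and $\Omega$, both $A_1$ and $A_2$ are $\exp(\kappa B+O(\log B))$ as $B\to\infty$.

\begin{theorem}\label{t3}
Let the torsion vanish outside $\Omega\times\mathbb R$ and satisfy $|b_0|,|\bb|\le B$. It may depend on all four coordinates.

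(a) There is no luminal solution.

(b) Suppose also that $a$ is a $C^1$ function of $(t,x_3)$ with values in $L^\infty(\mathbb R^2)$, and that $|Ya|\le B'$. Every normalized solution with $\|Y\psi(t)\|\le\Lambda$ for $0\le t\le T$ has a fractional lag
\begin{equation}\label{lag}
\delta:=\frac1T\int_0^T\bigl(1-\langle\alpha_3\rangle\bigr)dt\;\ge\;\frac1{2Q^2},
\end{equation}
where $Q=1+(\Lambda+2B+2/T)A_1+B'A_2$.

(c) Fix $m$, $\Omega$, $\Lambda>0$, $T>0$ and $B'\ge0$. As $B\to\infty$, the infimum of $\delta$ over all the fields and solutions in (b) is
\[
\exp\bigl(-2\kappa B+O(\log B)\bigr).
\]
This rate is achieved by static torsion and positive-energy states.
\end{theorem}

The quantity $T\delta$ is the distance by which the mean position falls behind a light ray. The number $\Lambda$ measures the energy of the beam, and is about $2E$ for a free ultrarelativistic packet.

The proof rests on the similarity principle for generalized analytic functions \cite{Vek}, which is also the tool used in \cite{KSW} to limit the decay of solutions in the plane. The operator $L_a$ is that of Jackiw and Rossi \cite{JRo} without a vortex. Its index is zero, so an index theorem does not decide whether it has zero modes. Exponentially small eigenvalues governed by the oscillation of a potential are known for Pauli and Dirac operators in magnetic fields on bounded domains \cite{HS,BLRS}. Here the domain is the whole plane, the mass couples $u$ to $\bar u$, and the field is constrained only in size and support.

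\subsection{The transverse problem}

In this subsection $a$ is a measurable function on the plane that vanishes outside $\Omega$ and has $|a|\le B$. For bounded $q$ of compact support let
\[
Sq(\zeta)=\frac1{2\pi}\int\frac{q(\eta)}{\zeta-\eta}\,d^2\eta .
\]
Then $2\db Sq=q$, and $Sq$ is continuous and lies in $W^{1,p}_{\rm loc}$ for all finite $p$. If $q$ is supported in a disc of radius $r$, then $|Sq|\le r\sup|q|$.

The similarity principle reads as follows. If $w\in H^1_{\rm loc}$ and $2\db w=qw$ with $q$ bounded, then on any disc $\Delta$
\begin{equation}\label{sim}
w=e^{S(q1_\Delta)}F,\qquad F\text{ holomorphic}.
\end{equation}
Indeed $\db F=0$ by the product rule. In particular $w$ is continuous.

Put $\phi=\re Sa$, and let $\phi_+$ and $\phi_-$ be its maximum and minimum. Both are attained in $\overline{\Delta}_R$, because $\phi$ is harmonic outside this disc, including at infinity. By (\ref{kappa}),
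\begin{equation}\label{osc}
\sup_a\,(\phi_+-\phi_-)=\kappa B .
\end{equation}

\begin{lemma}\label{l1}
(i) Let $w\in H^1_{\rm loc}$ satisfy $|2\db w|\le(m+|a|)|w|$, and let $w(\zeta_0)\ne0$. There is $C>0$ such that, for large $\rho$,
\[
\max_{|\zeta-\zeta_0|=\rho}|w|\ge C\rho^{\,n}e^{-m\rho}.
\]
This holds with $n=0$ always, and with $n=1$ if $w$ has a zero.

(ii) Let $L_0u=0$ for $|\zeta|>R$, with $u$ square integrable over $|\zeta|>2R$. Then $u=O(|\zeta|^{-1/2}e^{-m|\zeta|})$, the maximum of $|u|$ over $|\zeta|\ge2R$ is attained on $|\zeta|=2R$, and
\begin{equation}\label{flux}
\int_{|\zeta|>2R}|u|^2\le\frac1{2m}\oint_{|\zeta|=2R}|u|^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $2\db w=qw$ with $|q|\le m+|a|$, and use (\ref{sim}) on the disc of radius $\rho$ about $\zeta_0$. The exponent has modulus at most $m\rho+BR$ at the centre. Its mean over the boundary circle is zero, because this is true of $1/(\zeta-\eta)$ for every interior $\eta$. Jensen's inequality for $F$ shows that the mean of $\log|w|$ over the circle is at least
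\[
\log|w(\zeta_0)|-m\rho-BR .
\]
A zero $\zeta_1$ inside the circle adds $\log(\rho/|\zeta_1-\zeta_0|)$ to this bound.

(ii) Let $\mathcal C$ denote complex conjugation. The operators $L_0$ and $2\partial+m\mathcal C$ commute, and their product is $\nabla^2-m^2$. So $\nabla^2u=m^2u$, and $u\to0$ at infinity by interior estimates. Apply the maximum principle to $\re(\lambda u)$ for each $|\lambda|=1$, with the Bessel function $K_0$ as a barrier. This gives
\[
|u(\zeta)|\le\frac{K_0(m|\zeta|)}{K_0(2mR)}\max_{|\eta|=2R}|u(\eta)|,\qquad|\zeta|\ge2R,
\]
and hence the first two claims. Integrating $\db(u^2)=m|u|^2$ over the exterior gives (\ref{flux}).
\end{proof}

The two parts of the lemma have the same exponential factor, and the powers of $\rho$ decide between them. This excludes zero modes, and it also shows that the Green function has no zeros.

\begin{lemma}\label{l2}
The operator $L_a:H^1\to L^2$ is bijective. For $y\in\overline\Delta_R$ and $|\lambda|=1$ there is a solution $G$ of $L_aG=\lambda\delta_y$ which is in $H^1$ outside every neighbourhood of $y$. For $|\zeta|\le2R$, $\zeta\ne y$, it satisfies
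\begin{equation}\label{green}
e^{-\cE}\le2\pi|\zeta-y|\,|G(\zeta)|\,e^{\phi(y)-\phi(\zeta)}\le e^{\cE}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Invertibility.} A nonzero $u\in H^1$ with $L_au=0$ would satisfy both parts of Lemma \ref{l1}. Then $Ce^{-m\rho}\le C'\rho^{-1/2}e^{-m\rho}$ for all large $\rho$, which is impossible. So $L_a$ is injective. The operator $L_0$ has the inverse $-(2\partial+m\mathcal C)(m^2-\nabla^2)^{-1}$, which maps $L^p$ to $W^{1,p}$ for $1<p<\infty$. Multiplication by $a$ is compact from $H^1$ to $L^2$. The Fredholm alternative now gives bijectivity.

\emph{Construction of $G$.} With $r=|\zeta-y|$, put
\[
G_0=\frac m{2\pi}\left[\lambda K_1(mr)\frac{\bar\zeta-\bar y}{r}-\bar\lambda K_0(mr)\right],
\]
so that $L_0G_0=\lambda\delta_y$. Next put $G_1=L_0^{-1}(aG_0)\in W^{1,3/2}\subset L^2$ and $G_2=L_a^{-1}(aG_1)\in H^1$. Then $G=G_0+G_1+G_2$ solves the equation. It is in $H^1$ away from $y$ by ellipticity, and $G-\lambda/(2\pi(\zeta-y))$ is locally square integrable.

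The function $w=2\pi(\zeta-y)G/\lambda$ is locally square integrable and satisfies
\[
2\db w=(a+q)w,\qquad q=m\bar G/G,
\]
where $q=0$ at zeros of $G$. So $w\in H^1_{\rm loc}$, and $w$ is continuous. Since $(w-1)/(\zeta-y)$ is locally square integrable, $w(y)=1$.

\emph{Absence of zeros.} By Lemma \ref{l1}(ii), $w=O(|\zeta|^{1/2}e^{-m|\zeta|})$. This is incompatible with Lemma \ref{l1}(i) for $n=1$. Hence $w$ has no zeros.

\emph{The estimate.} Let $k=4(1+B/m)$. On $\Delta_{kR}$, formula (\ref{sim}) now takes the form
\[
w=\exp(Sa+s+g),\qquad s=S(q1_{\Delta_{kR}}),\qquad g\text{ holomorphic},
\]
and $|Sa+s|\le\sigma:=BR+kmR$. Let $w_*$ be the maximum of $|w|$ on $\overline\Delta_{2R}$, attained at $\zeta_*$. Lemma \ref{l1}(ii) gives $|G|\le w_*/(2\pi R)$ for $|\zeta|\ge2R$. Therefore $|w|\le(k+1)w_*$ on $\Delta_{kR}$, and
\[
P=\log\bigl((k+1)w_*\bigr)+\sigma-\re g
\]
is a nonnegative harmonic function on $\Delta_{kR}$ with $P(\zeta_*)\le\log(k+1)+2\sigma$.

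On $\overline\Delta_{2R}$, Harnack's inequality gives
\[
\frac{k-2}{k+2}\,P(0)\le P\le\frac{k+2}{k-2}\,P(0).
\]
The oscillation of $\re g$ on this disc is thus at most
\[
\frac{8k}{(k-2)^2}P(\zeta_*)\le\frac{32}{k}\bigl[\log(k+1)+2BR+2kmR\bigr]\le13+80mR .
\]
It remains to bound the oscillation of $s$ on the same disc. The region $|\eta|<4R$ contributes at most $8mR$. For $|\eta|\ge4R$ and $\zeta,\xi\in\overline\Delta_{2R}$,
\[
\left|\frac1{\zeta-\eta}-\frac1{\xi-\eta}\right|\le\frac{16R}{|\eta|^2},
\]
so the remaining annulus contributes at most $16mR\log(k/4)$. The three bounds add up to $\cE$. Since $w(y)=1$, this proves (\ref{green}).
\end{proof}

\begin{lemma}\label{l3}
(i) For every bounded function $\omega$ vanishing outside $\Omega$, the operator norms on $L^2$ satisfy
\[
\|L_a^{-1}\|\le A_1,\qquad\|L_a^{-1}\omega L_a^{-1}\|\le A_2\sup|\omega| .
\]
(ii) For fixed $m$ and $\Omega$ and large $B$, one can choose $a$ so that
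\[
\mu:=\inf_{u\ne0}\frac{\|L_au\|}{\|u\|}\le\exp\bigl(-\kappa B+O(\log B)\bigr).
\]
\end{lemma}

\begin{proof}
(i) For the pairing $\re\int uu'$, integration by parts shows that the transpose of $L_a$ sends $iG$ to $-iL_{-a}G$. Take for $G$ the Green function of $L_{-a}$ with pole $y\in\Delta_R$. For $u\in C_c^\infty$ and $f=L_au$ this gives
\[
\re\bigl(-i\lambda u(y)\bigr)=\re\int iGf .
\]
Choose $\lambda$ so that the left side is $|u(y)|$. The potential of $-a$ is $-\phi$. So (\ref{green}) inside $\Delta_{2R}$ and (\ref{flux}) outside it yield
\[
e^{\phi_--\phi(y)}|u(y)|\le e^{\cE}\left[\int_{\Delta_{2R}}\frac{|f(\zeta)|\,d^2\zeta}{2\pi|\zeta-y|}+\frac{\|f\|}{\sqrt{2\pi mR}}\right].
\]
Take the $L^2$ norm over $y\in\Delta_R$. By the Schur test the first term in the bracket gives at most $\sqrt2R\|f\|$. The second gives $\sqrt{R/(2m)}\,\|f\|$. Their sum is at most $(2R+1/m)\|f\|$, so by density
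\begin{equation}\label{w1}
\|e^{\phi_--\phi}\,1_{\Delta_R}L_a^{-1}\|\le M .
\end{equation}
Applying this to $-a$ and transposing gives
\begin{equation}\label{w2}
\|L_a^{-1}1_{\Delta_R}\,e^{\phi-\phi_+}\|\le M .
\end{equation}
By (\ref{free}), $m\|u\|\le\|L_au\|+B\|1_{\Delta_R}u\|$. Together with (\ref{w1}) and (\ref{osc}), this is the first bound.

For the second bound, note that $L_a^{-1}\omega L_a^{-1}$ is the product of the operator in (\ref{w2}), multiplication by $e^{\phi_+-\phi_-}\omega$, and the operator in (\ref{w1}). The factor $e^{\kappa B}$ therefore occurs only once.

(ii) By (\ref{osc}), choose $a$ with $\phi_+-\phi_-\ge\kappa B-1$. Let $\phi(\zeta_+)=\phi_+$ and $\phi(y)=\phi_-$ with $\zeta_+,y\in\overline\Delta_R$. Below, $C$ denotes positive constants independent of $B$. The Calder\'on--Zygmund inequality in $L^4$ and Morrey's inequality give
\[
|\phi(\zeta)-\phi(\xi)|\le CB|\zeta-\xi|^{1/2}.
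\]
Thus $\phi$ changes by $O(1)$ over distances up to $3\ell$, where $\ell=B^{-2}$. In particular $|\zeta_+-y|>3\ell$ for large $B$.

Let $G$ be the Green function of $L_a$ with pole $y$. Let $\chi$ be a smooth real function that vanishes within distance $\ell$ of $y$, equals one beyond distance $2\ell$, and has $|\nabla\chi|\le C/\ell$. For $u=\chi G$ we have $L_au=(2\db\chi)G$, and (\ref{green}) gives $\|L_au\|\le C\ell^{-1}e^{\cE}$. On the disc of radius $\ell$ about $\zeta_+$, the lower bound in (\ref{green}) gives $\|u\|\ge C^{-1}\ell\,e^{\kappa B-\cE}$. Hence $\mu\le CB^4e^{2\cE-\kappa B}$, and $\cE=O(\log B)$.
\end{proof}

\subsection{The lag behind light}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) By (\ref{reduce}) and Lemma \ref{l2}, $D_+$ is injective in each transverse plane. So (\ref{minus}) with $\psi_-=0$ forces $\psi_+=0$.

(b) Let $J(t,x_3)=D_+^{-1}$, acting in the transverse plane. Since $YL_a^{-1}=L_a^{-1}(Ya)L_a^{-1}$, Lemma \ref{l3}(i) and (\ref{reduce}) give
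\[
\|J\|\le A_1,\qquad\|YJ\|\le B'A_2 .
\]
Denote the transverse inner product by $(\cdot,\cdot)$ and put $\Phi=(\psi_+,J\psi_-)$. By (\ref{minus}), $\psi_+=J(iY\psi_--W\psi_-)$, and therefore
\[
(\psi_+,\psi_+)=iY\Phi-i(Y\psi_+,J\psi_-)-i\bigl(\psi_+,(YJ)\psi_-\bigr)-(\psi_+,JW\psi_-).
\]
All terms are integrable over $[0,T]\times\mathbb R$. Multiply by $\tau(t)=1-|2t/T-1|$, integrate over $t$ and $x_3$, and move $Y$ from $\Phi$ onto $\tau$. Write $\varepsilon(t)=\|\psi_-(t)\|$. Using $|\tau'|=2/T$ and $\|W\|\le2B$, we find
\[
\int_0^T\tau\,(1-\varepsilon^2)\,dt\le\bigl[(2/T+\Lambda+2B)A_1+B'A_2\bigr]\int_0^T\varepsilon\,dt .
\]
Since $\int\tau=T/2$ and $\tau\varepsilon^2\le\varepsilon$, it follows that $\int\varepsilon\,dt\ge T/(2Q)$. By (\ref{deficit}) and the Cauchy--Schwarz inequality,
\[
\delta=\frac2T\int_0^T\varepsilon^2dt\ge\frac1{2Q^2}.
\]

(c) The lower bound follows from (b). For the upper bound take $a$ from Lemma \ref{l3}(ii), independent of $t$ and $x_3$, and take $b_0=b_3=0$. Then $H^2=p_3^2+D^2$, and both $p_3$ and $D^2$ commute with $H$ and $\alpha_3$.

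On the plus components the spectrum of $D^2$ begins at $\mu^2$. So there is a nonzero $\varphi$ with $\alpha_3\varphi=\varphi$ in the spectral subspace
\[
D^2\le4\mu^2,\qquad\Lambda/8\le p_3\le\Lambda/4 .
\]
Since $\langle\varphi,H\varphi\rangle=\langle\varphi,p_3\varphi\rangle>0$, the positive-energy part of $\varphi$ is not zero. Normalize it and let it evolve. The resulting solution $\psi$ stays in the same subspace, and for large $B$
\[
\|Y\psi\|=\|(H+p_3)\psi\|\le\Lambda/2+2\mu\le\Lambda .
\]
Now $H\alpha_3+\alpha_3H=2p_3$, and $|H|$ commutes with $\alpha_3$. On positive-energy states this gives $\langle\alpha_3\rangle=\langle p_3/|H|\rangle$. Hence
\[
\delta=\left\langle1-\frac{p_3}{\sqrt{p_3^2+D^2}}\right\rangle\le\left\langle\frac{D^2}{2p_3^2}\right\rangle\le\frac{128\mu^2}{\Lambda^2},
\]
and Lemma \ref{l3}(ii) completes the proof.
\end{proof}

\section{Conclusions}

Minimally coupled torsion can speed up a massive neutrino, and it does so by lowering the effective mass. Static torsion with $B<m$ lowers it at most to $m-B$. Stronger torsion can remove the mass altogether if it extends indefinitely across the beam. Torsion confined to a bounded cross-section cannot do so, and the least effective mass of a guided neutrino is then $\exp(-\kappa B+O(\log B))$. The confinement to matter, which in \cite{Altaie} was meant to reconcile OPERA with SN1987a, thus keeps the neutrino strictly slower than light.

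For $B\ll m\ll E$, Theorem \ref{t1} limits the gain over the vacuum speed to about $mB/E^2$. In the $U_4$ theory $B$ is of the order of Newton's constant times the spin density, which is below $10^{-53}$ GeV even for fully polarized rock. For $m=0.05$ eV and $E=17.5$ GeV the gain is then below $10^{-65}$, whatever the arrangement of the spins.

The results concern the mean motion of the whole wave function, and not the arrival time of a selected part of it. Two problems remain open here: (i) to extend Theorem \ref{t3} to curved metrics, and (ii) to find the power of $B$ that multiplies its exponential.

\end{document}
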